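\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite,slashed}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\EC}{\text{EC}}

\begin{document}

\title{\bf $\boldsymbol{V_{ud}}$ and first-row unitarity: factorization of the
atomic corrections to superallowed $\boldsymbol{\beta}$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that atomic electrons affect the total rate of a superallowed $\beta$
decay only through the energy release and a contact term at the nucleus, and we
calculate this term through $\Order(\alpha)$ in closed form. The screening and
overlap factors can then be dropped from the statistical rate function $f$. The
associated relative uncertainty, which dominates the theory error of the latest
evaluation of $f$, falls from $(15\text{--}22)\times10^{-5}$ to an estimated
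$(0.3\text{--}1.3)\times10^{-5}$. The central value of $V_{ud}$ moves by about
$10^{-5}$, so screening and overlap play no role in the first-row unitarity
deficit.
\end{abstract}

\section{Introduction}

The most precise test of CKM unitarity asks whether
\begin{equation}
\Delta_\text{CKM}=|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2-1
\end{equation}
vanishes. The CKM 2023 summary~\cite{WG1} reported
$\Delta_\text{CKM}=-0.0018(6)$~\cite{Cirigliano}, with $V_{ud}$ driven by
superallowed $\beta$ decays~\cite{HT20}. Since then, the long-distance QED
corrections have been completed at $\Order(\alpha^2)$~\cite{Cao1,Crosas1,Cao2,Crosas2},
and an effective field theory (EFT) analysis of nuclear structure has led to
$V_{ud}=0.9739(6)$ and a deficit of $1.8\sigma$~\cite{Novario1,Novario2}. The
statistical rate function $f$ has also been given an error budget~\cite{SG},
most recently~\cite{He}
\begin{align}
f[{}^{10}\text{C}]&=2.30150(71)_{Q_\EC}(43)_\text{scr}(6)_\text{den},\notag\\
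f[{}^{14}\text{O}]&=42.8010(77)_{Q_\EC}(63)_\text{scr}(8)_\text{den},\notag\\
f[{}^{26m}\text{Al}]&=478.029(101)_{Q_\EC}(82)_\text{scr}(40)_\text{den},
\label{fHe}
\end{align}
where the errors come from the $Q$ value, atomic screening, and the nuclear
densities.

Screening is thus the largest theory error in $f$, and it is common to all
transitions. It is computed from Rose's WKB formula~\cite{Rose,HT05} and
supplemented by an atomic overlap factor~\cite{HT09}. Because this procedure
provides no error estimate, Refs.~\cite{SG,He} assign a deliberately
conservative $10\%$ to the screening correction. The EFT analysis also relies on
screening and overlap factors taken from the traditional literature~\cite{Novario2}.

Here we replace these factors by a systematic expansion. Let $Z$ be the charge
of the daughter nucleus and $B(Z)$ the total electronic binding energy of the
neutral atom. We find that the rate for positron emission plus electron capture,
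summed over all atomic final states, is proportional to
\begin{align}
f_\text{tot}&=f_b(W)\,(1+\delta_R)
\Big[1+P_\EC+\delta_c+\Order(Z\alpha^2P_\EC)\Big],\label{main}\\
W&=Q_\EC-m_e+\delta B,\qquad \delta B=B(Z+1)-B(Z),\qquad
\delta_c=\frac{\alpha}{2\pi}\,(g_c-\bar g)\,P_\EC.\notag
\end{align}
The function $f_b$ and the radiative correction $\delta_R$ are those of the
\emph{bare} nucleus, $P_\EC\sim10^{-3}$ is the usual capture fraction, and $g_c$
and $\bar g$ are given in Eqs.~\eqref{gc} and~\eqref{gbar}.

The leading cancellation behind Eq.~\eqref{main} has a long history. The relation
between nuclear and atomic energy release was discussed in Ref.~\cite{Serber},
and Bahcall used closure to show that total rates are insensitive to atomic
rearrangement~\cite{Bahcall}; see Ref.~\cite{Brown} for tritium. Binding cancels
against final-state interactions in muonic atoms~\cite{Uberall},
muonium~\cite{CLM}, and heavy-quark decays~\cite{CGG,BUV}. Ref.~\cite{Marciano}
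reviews this mechanism, including its appearance in $\beta$ decay, and we borrow
the operator reasoning of Refs.~\cite{CLM,CGG,BUV}. Radiative corrections to the
capture channel alone are also known~\cite{MS,Holstein,Kurylov,Dumenil}. What we
add is the factorization of the combined rate of a many-electron atom, the
complete $\Order(\alpha)$ coefficient of the remainder, and the resulting error
budget for $f$.

\section{Factorization of the atomic corrections}

\subsection{Inclusive rate}

We set $m_e=1$ and use the EFT of static spinless nuclei~\cite{HP,Cao1}, whose
weak vertex contains $\bar\nu\gamma^0(1-\gamma_5)\psi$ at the origin. Let $H_Z$
be the QED Hamiltonian in the field of a nucleus of charge $Z$, with the energy
of the bare nucleus set to zero. The parent atom $|A\rangle$ is an eigenstate of
$H_{Z+1}$ with energy $E_A$. Since $Q_\EC$ is a difference of atomic masses, the
difference of the nuclear masses is the quantity $W$ in Eq.~\eqref{main}.

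We integrate over the neutrino direction and drop the $\gamma_5$ term, which
vanishes by parity. The golden rule then gives
\begin{equation}
f_\text{tot}=\int_{-\infty}^W dE\,(W-E)^2S(E),\qquad
S(E)=\pi^2\sum_n\big|\langle n|\psi(0)|A\rangle\big|^2\delta(E-E_n+E_A),
\label{spectral}
\end{equation}
where $n$ runs over all eigenstates of $H_Z$ and the Dirac index is summed. With
this normalization, a free positron of momentum $p=\sqrt{E^2-1}$ contributes
$S=pE$. Capture of a slow electron contributes $S=\pi^2\rho_0\,\delta(E+1)$,
where $\rho_0$ is the electron density at the nucleus.

The two Hamiltonians differ by $H_Z-H_{Z+1}=eA^0(\mathbf 0)$, with $e$ the charge
of the electron. For $t>0$ we therefore have
\begin{equation}
C(t)\equiv\int dE\,e^{-iEt}S(E)=\pi^2\big\langle A\big|T\,\psi^\dagger(t,\mathbf 0)\,
e^{-ie\int_0^tds\,A^0(s,\mathbf 0)}\,\psi(0,\mathbf 0)\big|A\big\rangle,
\label{corr}
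\end{equation}
with all fields evolving under $H_{Z+1}$. The change of the nuclear charge
supplies exactly the Wilson line that makes the operator gauge invariant.

\subsection{Operator expansion}
\label{sec:ope}

For all superallowed emitters $W-1>1.7$, while atomic momenta are at most of
order $Z\alpha$. Every final state thus contains a particle that is hard on the
atomic scale, and the forward amplitude is local on that scale. As for
positronium annihilation, it matches onto local operators of nonrelativistic
QED~\cite{CL}. These are located at the nucleus, and their coefficients depend on
$W$, $Z\alpha$, and $\alpha$, but not on the atomic state.

The operators must be gauge invariant, parity even, and, because the nuclei have
no spin, scalars under rotations. The initial state contains no positron, so
positron fields drop out after normal ordering. What remains is built from the
Pauli field $\xi$, covariant derivatives, $\mathbf E$, and $\mathbf B$:
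\begin{itemize}
\item At dimension $0$ there is the unit operator. Applying the expansion to a
state without electrons identifies its coefficient as the rate of the bare
nucleus, $f_b(W)(1+\delta_R)$, to all orders in $Z\alpha$ and $\alpha$.
\item At dimensions $1$ and $2$ there is no operator. The screening potential
$A^0$ is not gauge invariant, and $\mathbf E$ and $\mathbf B$ are vectors.
\item At dimension $3$ there are $\xi^\dagger\xi$ and
$\boldsymbol\nabla\cdot\mathbf E$. Gauss's law reduces the second to the first,
whose expectation value is $\rho_0$.
\item At dimension $4$ there are $\mathbf E^2$ and $\mathbf B^2$. The larger one
scales as $e^2\langle\mathbf E^2\rangle\sim\alpha^2\langle\sum_jr_j^{-4}\rangle
\sim Z\alpha^3\rho_0$, after its power divergence is absorbed into the
$\Order(\alpha^2)$ coefficient of $\xi^\dagger\xi$.
\item Operators with additional derivatives or fields inside $\xi^\dagger\xi$ are
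suppressed by $(Z\alpha)^2$ relative to $\rho_0$.
\end{itemize}

At order $\alpha^0$ with $Z\alpha$ fixed, the coefficients are those of the Dirac
equation in an external field. There, $S(E)$ consists of the positron continuum
and one $\delta$ function for each occupied orbital. The electron operators
therefore sum to the usual capture function~\cite{Bambynek},
$f_\EC=\pi^2q^2\rho_0[1+\Order(Z^2\alpha^2)]$ with $q=W+1$. Altogether,
\begin{equation}
f_\text{tot}=f_b(W)(1+\delta_R)+f_\EC\Big[1+\frac{\alpha}{2\pi}g_c(W)
+\Order(Z\alpha^2)\Big].
\label{fact}
\end{equation}
With $P_\EC=f_\EC/f_b$ and $\delta_R=\alpha\bar g/(2\pi)+\Order(Z\alpha^2)$, this
is Eq.~\eqref{main}.

Nuclear size and recoil add vertices that are also local on the atomic scale, so
they enter $f_b$ and $f_\EC$ in the usual way. The argument does not use the
neutrality of the atom either. Ionization or chemical binding changes the total
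rate only by the fraction $P_\EC\,\delta\rho_0/\rho_0$.

\subsection{Cancellation of the screening potential}
\label{sec:coulomb}

The absence of a dimension-one term can be seen directly in Coulomb gauge. Keep
the instantaneous interaction of a positron at $\mathbf r$ with electrons at
$\mathbf r_j$. The final-state Hamiltonian is then
\begin{equation}
H_Z-E_A=(H_\text{at}-E_A)+h_Z+\hat U,\qquad
\hat U=\alpha\sum_j\bigg(\frac{1}{r_j}-\frac{1}{|\mathbf r_j-\mathbf r|}\bigg).
\end{equation}
Here $H_\text{at}$ is the full Hamiltonian of the \emph{parent} atom, including
all electron correlations, and $h_Z$ describes a positron in the field of the
bare daughter.

The first term annihilates $|A\rangle$, so for $\hat U=0$ the spectral function is
exactly that of the bare nucleus. Moreover, $\hat U$ vanishes at $\mathbf r=0$,
where the positron is created. In terms of the spherically averaged density
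$\rho(y)$, its expectation value is
\begin{equation}
U(r)=4\pi\alpha\int_0^r dy\,y^2\rho(y)\Big(\frac1y-\frac1r\Big)
=\frac{2\pi}{3}\alpha\rho_0\,r^2+\Order(r^3).
\label{U}
\end{equation}
At second order, the dipole term of $\hat U$ generates $\mathbf E^2$, in
agreement with the operator list above.

\section{The contact term at \texorpdfstring{$\boldsymbol{\Order(\alpha)}$}{O(alpha)}}

We write the part of $S(E)$ that is linear in $\rho_0$ as
$\pi^2\rho_0\,\sigma(\omega)$, with $\omega=E+1$. Terms proportional to $Z\alpha$
belong to the external-field problem, so $g_c$ can be calculated without the
nuclear background field. There are two contributions. The atomic electron either
exchanges a photon with the decay products (direct term), or its line passes
through the weak vertices (exchange term).

\subsection{Direct term}

The free Dirac resolvent is
\begin{equation}
G(\mathbf r)=-(E+\gamma^0-i\boldsymbol\alpha\cdot\boldsymbol\nabla)
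\frac{e^{-br}}{4\pi r},\qquad b=\sqrt{1-E^2},
\end{equation}
with $b=-ip$ above threshold and $S=-\pi\,\text{Im}\,\text{tr}\,G(0)$. At first
order in $U$,
\begin{align}
\delta S(E)&=-\pi\,\text{Im}\int d^3r\,U(r)\,\text{tr}\big[G(-\mathbf r)G(\mathbf r)\big]
=-\text{Im}\int_0^\infty dr\,U(r)\Big(2+\frac{2b}{r}+\frac1{r^2}\Big)e^{-2br}\notag\\
&=-\int_0^\infty dr\,U(r)\bigg[\Big(2+\frac1{r^2}\Big)\sin2pr-\frac{2p}{r}\cos2pr\bigg].
\label{dS}
\end{align}

This expression also shows why slow positrons do not spoil the expansion. The
bracket is odd in $p$ and $dE=p\,dp/E$. Its integral with the weight $(W-E)^2$
can thus be written as the integral of a smooth function over $-p_0<p<p_0$, where
$p_0=\sqrt{W^2-1}$. Integration by parts leaves only endpoint terms at large $r$,
which start at $e^{\pm2ip_0r}/r^3$. Since $U$ is smooth away from the origin, the
asymptotic expansion of the rate is determined by its Taylor series at $r=0$.

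For the leading term of Eq.~\eqref{U}, the radial integral is
$\int_0^\infty dr\,(2r^2+2br+1)e^{-2br}=1/(2b^3)+1/b$. This gives
\begin{equation}
\sigma_\text{dir}=\frac{\alpha}{3\pi}\Big(\frac1{p^3}-\frac2p\Big)\theta(E-1).
\label{dir}
\end{equation}
Being the discontinuity of an analytic function, Eq.~\eqref{dir} is to be
integrated as a Hadamard finite part at threshold.

\subsection{Exchange term}

We evaluate Eq.~\eqref{corr} for a free electron at rest, in Feynman gauge and
$d=4-2\epsilon$ dimensions. Let $c(t)=\int d\omega\,e^{-i\omega t}\sigma_\text{ex}(\omega)$,
so that $c=1$ at tree level. For photon momentum $k$, the internal electron has
momentum $l=(1-k_0,-\mathbf k)$ and denominator $D=k^2-2k_0$.

With $\int_k=\int d^dk/(2\pi)^d$, the photon exchanged between the two electron
legs gives
\begin{align}
c_1(t)&=-ie^2\int_k\frac{e^{-ik_0t}\,N}{k^2D^2},\notag\\
N&=\tfrac14\text{tr}\big[(1+\gamma^0)\gamma^\mu(\slashed l+1)\gamma^0(\slashed l+1)\gamma_\mu\big]
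=(2-d)(2l_0^2-D)+2d\,l_0.
\end{align}
The Ward identity fixes the field renormalization to $\delta Z_2=-c_1(0)$. The
two diagrams that connect a leg to the Wilson line, and the self energy of the
line without its scaleless mass shift, give
\begin{equation}
c_2(t)=2ie^2\int_k\frac{(1-e^{-ik_0t})(2-k_0)}{k_0\,k^2D},\qquad
c_3(t)=ie^2\int_k\frac{1-e^{-ik_0t}}{k_0^2\,k^2}.
\end{equation}
The sum is
\begin{equation}
c(t)=1+ie^2\int_k\big(1-e^{-ik_0t}\big)K,\qquad
K=\frac1{k^2}\bigg[\frac{N}{D^2}+\frac{2(2-k_0)}{k_0D}+\frac1{k_0^2}\bigg],
\label{ct}
\end{equation}
in which the soft-photon singularities cancel.

The $t$-dependent part is ultraviolet finite, so we may set $d=4$ and
$N=4(1-k_0^2)+2D$. With $k_0=\omega$, $a^2=-\omega^2$, and
$b^2=\omega(2-\omega)=1-E^2$, the spatial integral is
\begin{align}
J(\omega)\equiv\int\frac{d^3k}{(2\pi)^3}K
&=-\frac1{4\pi}\bigg[\frac{2(1-\omega^2)}{b(a+b)^2}-\frac{4}{\omega(a+b)}-\frac{a}{\omega^2}\bigg]\notag\\
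&=-\frac1{4\pi}\bigg[a+\frac{\omega^3-\omega^2+\omega-3}{\omega\,b}\bigg],
\end{align}
where the last step uses $b^2-a^2=2\omega$.

In Eq.~\eqref{ct} the second term of $J$ has only an integrable singularity at
$\omega=0$, and it is analytic for $0<\omega<2$. For this term we move the contour
to the right of the origin before separating the $1$ from $e^{-ik_0t}$. For $t>0$
the contour then folds around the positive real axis and yields the continuum
$4\alpha\,\text{Im}\,J(\omega+i0)$, with $a=-i\omega$ and, for $\omega>2$, $b=-ip$.

The $t$-independent part requires $d$ dimensions. With $L=1/\epsilon+\ln\mu^2$ in
$\overline{\text{MS}}$ conventions,
\begin{equation}
\delta Z_2=-\frac{\alpha}{4\pi}(3L+4),\qquad
\int_k\frac1{k^2D}=\frac{i(L+2)}{16\pi^2},\qquad
\int_k\frac1{k_0^2D}=-\frac{2i(L-2)}{16\pi^2}.
\end{equation}
The last integral follows by integrating over $\mathbf k$ and setting $k_0=1+iy$,
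which leaves Cauchy's beta integral. The middle term of $K$ equals
$2/(k_0^2D)-2/(k^2D)$ up to a scaleless term, and the last term is scaleless.
Hence $ie^2\int_kK=\alpha(3L-8)/(4\pi)$. After renormalization of the weak vertex,
\begin{align}
\sigma_\text{ex}(\omega)&=\delta(\omega)\Big[1+\frac{\alpha}{2\pi}(3\ln\mu-4)\Big]
+\frac\alpha\pi\,\omega\,\theta(\omega)\notag\\
&\quad-\frac{\alpha}{\pi p}\bigg[E^2+E+1-\frac3{E+1}\bigg]\theta(E-1).
\label{ex}
\end{align}

\subsection{Result and cross checks}

With $\chi=\ln(W+p_0)$ and the substitution $E=\cosh\theta$, the integrals
$I[h]=\int_1^WdE\,(W-E)^2h/p$ that we need are
\begin{align}
I[1]&=\Big(W^2+\frac12\Big)\chi-\frac32Wp_0,&
I\Big[\frac1{E+1}\Big]&=(W+2)p_0-(2W+1)\chi,\notag\\
I[E]&=\frac{W^2+2}{3}p_0-W\chi,&
I\Big[\frac1{p^2}\Big]&=\chi-Wp_0,\notag\\
I[E^2]&=\frac{4W^2+3}{8}\chi+\frac{2W^2-23}{24}Wp_0.
\end{align}
Together with $\int_0^qd\omega\,\omega(q-\omega)^2=q^4/12$, Eqs.~\eqref{dir}
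and~\eqref{ex} give
\begin{equation}
g_c=3\ln\mu-4+\frac{q^2}{6}
-\frac{(52W^2+120W+93)\chi+(2W^3+8W^2-147W-128)p_0}{12q^2}.
\label{gc}
\end{equation}
For $W\gg1$ this becomes
\begin{equation}
g_c\to3\ln\frac{\mu}{2W}-\frac43\ln2W+\frac{28}{3}.
\label{gcasym}
\end{equation}
The average of Sirlin's function~\cite{Sirlin} in the same limit~\cite{WM},
converted to $\overline{\text{MS}}$ by adding $11/4$~\cite{Cao1}, is
\begin{equation}
\bar g=3\ln\frac{\mu}{2W}+\frac{217}{20}-\frac{4\pi^2}{3}.
\label{gbar}
\end{equation}
Mass corrections to $\bar g$ affect $\delta_c$ at the level of $10^{-6}$ or less,
and we neglect them.

The result passes five checks.
\begin{enumerate}
\item The term $\alpha\omega/\pi$ in Eq.~\eqref{ex} is the Morrison--Schiff
spectrum of radiative capture~\cite{MS}.
\item The constant $-4=-27/4+11/4$ is the zero-velocity limit of Sirlin's
function in the $\overline{\text{MS}}$ scheme.
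\item At threshold, the last term of Eq.~\eqref{ex} changes $S$ by
$-3\pi\alpha\rho_0/(2p)$. This is the effect on $S\simeq p$ of the spin-averaged
$e^+e^-$ annihilation potential $\frac32\pi\alpha\,\delta^3(\mathbf r)$~\cite{BLP}.
\item The terms of order $W^2$ and $W$ cancel in Eq.~\eqref{gc}. They would
correspond to operators of dimension $1$ and $2$, which do not exist.
\item The first logarithm in Eq.~\eqref{gcasym} reproduces the anomalous
dimension of the weak vertex, so $\delta_c$ does not depend on $\mu$. The second
is the factor $\alpha/\alpha(2W)$ that Gauss's law requires for the density
operator at the scale $2W$.
\end{enumerate}

The fourth point also matters numerically. Radiative capture increases $f_\EC$ by
the fraction $\alpha q^2/(12\pi)$, which is $5\%$ for $^{54}$Co. In the total rate
this enhancement cancels against the annihilation interference in the positron
channel, which no screening potential contains. Correcting only the capture
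channel would therefore overestimate the total rate.

\section{\texorpdfstring{$\boldsymbol{V_{ud}}$}{Vud} and first-row unitarity}

\subsection{Statistical rate function}

According to Eq.~\eqref{main}, one should evaluate $f$ at the endpoint $W$, omit
the screening and overlap factors, and multiply by $1+\delta_c$. To compare with
current practice, let $E_0=Q_\EC-1$.

Rose's prescription evaluates the positron density of states at $E+V_0$, where
$V_0=N(Z+1)\,\alpha^2(Z+1)^{4/3}$~\cite{HT05,SG}. The overlap factor is
$1-B''/(E_0-E)$, with $B''$ the second derivative of $B$ at the parent
charge~\cite{HT09}. After a shift of the integration variable, the two amount to
$f_b(E_0+V_\text{eff})$ with $V_\text{eff}=V_0-B''/2$, up to terms of order
$B''^2$ and a Coulomb-suppressed interval of width $V_0$ at threshold. The change
in $f$ is therefore
\begin{equation}
\frac{\delta f}{f}=\Lambda\,(\delta B-V_\text{eff})+\delta_c,\qquad
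\Lambda=\frac{\partial\ln f_b}{\partial W}.
\label{shift}
\end{equation}

For $V_\text{eff}$ we use the parameterizations given in Ref.~\cite{Novario2},
\begin{equation}
N(x)=1.03-2.60\times10^{-2}x+5.40\times10^{-4}x^2-4.13\times10^{-6}x^3+0.276\ln x,
\label{Nfit}
\end{equation}
with $B(x)=13.080\,x^{2.42}$\,eV for $x\le10$ and $14.9545\,x^{2.37}$\,eV for
$11\le x\le30$. The actual differences $\delta B$ follow from the sums of
successive ionization energies~\cite{NIST}. For $\Lambda$ it suffices to use
$f_b\simeq(2W^4-9W^2-8)p_0/60+W\chi/4$, since Coulomb effects change it by about
$1\%$. Table~\ref{tab:shift} gives the results.

\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{lrrrrrrrrr}\toprule
Parent & $W$ & $P_\EC$ & $\delta B$ & $V_\text{eff}$ & $\Lambda$ & $g_c-\bar g$
& $\delta_c$ & $\delta f/f$ & $0.1\Lambda V_0$\\
& & [\%] & [eV] & [eV] & [$10^{-6}$/eV] & & [$10^{-5}$] & [$10^{-5}$] & [$10^{-5}$]\\\midrule
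$^{10}$C   & 2.735 & 0.297 & 359.1  & 363.8  & 4.51 & 4.2 & 1.5 & $-0.7(5)$   & 19\\
$^{14}$O   & 4.542 & 0.088 & 557.8  & 568.1  & 2.35 & 5.2 & 0.5 & $-1.9(3)$   & 15\\
$^{26m}$Al & 7.285 & 0.083 & 1153.9 & 1170.1 & 1.39 & 5.7 & 0.5 & $-1.7(4)$   & 17\\
$^{34}$Cl  & 9.750 & 0.080 & 1697   & 1722   & 1.02 & 5.8 & 0.5 & $-2.0(4)$   & 18\\
$^{38m}$K  & 10.83 & 0.085 & 1982   & 2018   & 0.92 & 5.9 & 0.6 & $-2.8(5)$   & 19\\
$^{42}$Sc  & 11.58 & 0.099 & 2276   & 2328   & 0.86 & 5.9 & 0.7 & $-3.8(1.1)$ & 21\\
$^{46}$V   & 12.81 & 0.101 & 2599   & 2651   & 0.77 & 5.9 & 0.7 & $-3.3(1.2)$ & 21\\
$^{50}$Mn  & 13.95 & 0.107 & 2932   & 2986   & 0.71 & 5.9 & 0.7 & $-3.1(1.2)$ & 22\\
$^{54}$Co  & 15.14 & 0.111 & 3280   & 3334   & 0.65 & 5.8 & 0.8 & $-2.8(1.3)$ & 22\\
\bottomrule
\end{tabular}
\caption{Atomic corrections to $f$, with $Q_\EC$ and $P_\EC$ from
Ref.~\cite{HT20}. The error on $\delta f/f$ is the atomic uncertainty of the new
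prescription. The last column is the screening uncertainty according to the
$10\%$ rule of Refs.~\cite{SG,He}.}
\label{tab:shift}
\end{table}

The new uncertainty has two parts, added in quadrature.
\begin{itemize}
\item For $\delta B$ we allow $0.15\%$ up to potassium and $0.5\%$ beyond, where
the tabulated ionization energies are less accurate.
\item For the uncalculated terms in Eq.~\eqref{main} we allow $5Z\alpha^2P_\EC$.
This is a power-counting estimate, not a bound. A Coulomb correction of relative
size $\pi Z\alpha$ to $\delta_c$ would give about $3Z\alpha^2P_\EC$. The
$\Order(Z\alpha^2)$ correction to the capture-to-positron ratio in $^{22}$Na,
$-0.11\%$~\cite{Dumenil}, corresponds to a coefficient of magnitude $2$.
\end{itemize}
The uncertainty decreases by a factor of at least $15$ for every transition, and
by about $40$ or more up to $^{38m}$K. As in Eq.~\eqref{fHe}, the error of the
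leading-order $P_\EC$ is not included. Each percent of it changes the total rate
by $10^{-5}$, or $3\times10^{-5}$ for $^{10}$C.

Applied to Eq.~\eqref{fHe}, the shifts give
\begin{align}
f[{}^{10}\text{C}]&=2.30148(71)_{Q_\EC}(1)_\text{at}(6)_\text{den},\notag\\
f[{}^{14}\text{O}]&=42.8002(77)_{Q_\EC}(1)_\text{at}(8)_\text{den},\notag\\
f[{}^{26m}\text{Al}]&=478.021(101)_{Q_\EC}(2)_\text{at}(40)_\text{den}.
\label{fnew}
\end{align}
The total theory error of $f$ thus shrinks by factors of $7$, $8$, and $2.3$.

The central values in Eq.~\eqref{fnew} assume that Ref.~\cite{He} used the same
$N$ as Eq.~\eqref{Nfit}. Its screening errors agree with $0.1\Lambda V_0$ to
$1\%$, and a $1\%$ difference in $N$ would move $f$ by up to $2\times10^{-5}$.
Equation~\eqref{shift} also ignores the shift of the energy argument in the shape
factor and in $\delta_R$, an effect of at most about $10^{-5}$. Both limitations
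concern only the conversion of published numbers and disappear when $f_b(W)$ is
evaluated directly.

\subsection{Consequences for \texorpdfstring{$\boldsymbol{V_{ud}}$}{Vud}}

The screening error of Refs.~\cite{SG,He} corresponds to
$\delta V_{ud}\simeq0.9\times10^{-4}$ and is not reduced by averaging over
transitions. It is comparable to the single-nucleon uncertainty of
$1.2\times10^{-4}$~\cite{Novario1}. With Table~\ref{tab:shift} it falls below
$0.1\times10^{-4}$.

For $^{26m}$Al, Ref.~\cite{He} obtained $V_{ud}=0.97394(27)$. Applying the shift
and removing the screening error in quadrature, with all other inputs unchanged,
we find
\begin{equation}
V_{ud}=0.97395(26),\qquad
\Delta_\text{CKM}^{K_{\ell3}}=-1.56(56)\times10^{-3},\qquad
\Delta_\text{CKM}^{K_{\ell2}}=-0.77(58)\times10^{-3},
\end{equation}
where the superscript indicates the source of $V_{us}$. The gain in the total
error is small because nuclear structure dominates it. For the same reason, the
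more cautious value $V_{ud}=0.9739(6)$~\cite{Novario1} is unchanged at the quoted
precision.

\section{Conclusions}

The total rate of a superallowed $\beta$ decay in an atom equals that of the bare
nucleus plus a contact term, whose $\Order(\alpha)$ coefficient is given by
Eq.~\eqref{gc}. Besides the capture fraction, the only atomic input is a
difference of total binding energies. This replaces the WKB screening factor, the
overlap factor, and the $10\%$ error assigned to the former by an expansion whose
remainder we estimate at $10^{-5}$ or below.

The largest theory error in the current evaluation of $f$ is thereby reduced more
than tenfold. The traditional prescription turns out to overestimate $f$ by only
$(1\text{--}4)\times10^{-5}$, far too little to affect the first-row deficit. We
have not improved the nuclear-structure corrections, which continue to limit
$V_{ud}$. Once they are under control, screening will no longer stand in the way
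of the precision $\delta V_{ud}\lesssim2\times10^{-4}$ envisaged in
Ref.~\cite{Novario1}.

\end{document}
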